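\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}
\def\C{\mathbb{C}}
\def\CP{\mathbb{C}P}
\def\Pc{\mathcal{P}}
\def\eps{\varepsilon}
\renewcommand\emptyset{\varnothing}
\DeclareMathOperator{\diam}{diam}

\title[Partial holomorphic semiconjugacies]{Partial holomorphic semiconjugacies without hyperbolicity or critical finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ and $R$ be rational functions of the same degree, with $Q$ arbitrary and $R$ continuum-wise expansive on its Julia set. We construct a holomorphic semiconjugacy from $Q$ to $R$ on the sphere cut along the pullbacks of finitely many arcs. It covers the Julia set of $R$ and, conformally, those basins of $R$ that are matched with basins of $Q$. This removes hyperbolicity, critical finiteness and the combinatorial assumption from a theorem of Timorin. The statement fails for quadratic Cremer polynomials, but a weaker one holds for every pair of rational functions.
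\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ and $R$ be rational functions of degree at least two. We write $J_R$ and $F_R$ for the Julia and Fatou sets of $R$. A {\em cut} is a compact real semi-algebraic subset of $\CP^1$ with empty interior. Let $Z$ be a countable union of cuts with $Q^{-1}(Z)\subseteq Z$. Following Timorin \cite{T2}, we call $\Phi:\CP^1-Z\to\CP^1$ a {\em partial holomorphic semiconjugacy} from $Q$ to $R$ if $R\circ\Phi=\Phi\circ Q$ and $\Phi$ is a uniform limit of maps, each holomorphic on some neighborhood of $\CP^1-Z$. We call $\Phi$ {\em tame} if $Z=\bigcup_{n\ge0}Q^{-n}(\Gamma)$ for a single cut $\Gamma$, and $\Phi$ extends continuously to the compact space obtained by cutting the sphere along $Z$ (see Section \ref{s:cuts}).

Say that $R$ is {\em continuum-wise expansive}, or {\em cw-expansive}, if there is $\delta>0$ such that every nondegenerate continuum $C\subseteq J_R$ satisfies $\diam R^{\circ n}(C)>\delta$ for some $n\ge0$. We prove the following.

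\begin{Mthm}
Let $Q$ and $R$ have the same degree, and let $R$ be cw-expansive. Choose $k\ge0$ different basins of $Q$ and $k$ different basins of $R$ of the same respective types, and let $B$ and $B'$ be their unions. Then there is a tame partial holomorphic semiconjugacy $\Phi:\CP^1-Z\to\CP^1$ from $Q$ to $R$ such that
\begin{enumerate}
\item the closure of the image of $\Phi$ is $J_R\cup B'$;
\item the set $B-Z$ is open, $\Phi$ maps it univalently onto a subset of full area in $B'$, and all other points are mapped to $J_R$;
\item the measures of maximal entropy satisfy $\mu_Q(Z)=0$ and $\Phi_*\mu_Q=\mu_R$.
\end{enumerate}
\end{Mthm}

Here a {\em basin} consists of all points whose orbits enter a given cycle of attracting or parabolic Fatou components. Its {\em type} is the cyclic sequence of local degrees along the periodic orbit in the superattracting case, the period and the multiplier in the other attracting cases, and the period of the components in the parabolic case.

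A function is cw-expansive if its Julia set contains no recurrent critical points, or if it is topologically Collet--Eckmann (Proposition \ref{P:examples}). The same is trivially true if the Julia set is totally disconnected. In particular, all critically finite and all geometrically finite functions are covered. The postcritical set may be infinite, parabolic cycles are allowed, and $J_R$ may be the whole sphere.

The closest earlier result is the main theorem of \cite{T2}; see also \cite{T3}. It assumes that $R$ is hyperbolic and has a finite postcritical set $P_R$ with at least three points. It also assumes that $\eta\circ R=Q\circ\tilde\eta$ for homeomorphisms $\eta$, $\tilde\eta$ isotopic relative to $R(P_R)$. Then the degrees agree and all basins of $R$ are matched with basins of $Q$, so that theorem is contained in ours. Its statement does not exclude constant maps, and its substance lies in the construction, which yields a tame map with explicit cuts. Properties (1)--(3) serve to rule out degenerate solutions.

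Call $\Phi$ {\em faithful} if its image is dense in $\CP^1$, and $\Phi^{-1}(F_R)$ is an open subset of the sphere on which $\Phi$ is injective. The Main Theorem gives a faithful map whenever all basins of $R$ are matched. For critically finite $R$, this condition is the exact one.

\begin{thm}\label{T:iff}
Let $R$ be critically finite, and let $Q$ have the same degree. A faithful tame partial holomorphic semiconjugacy from $Q$ to $R$ exists if and only if $Q$ has at least as many superattracting basins of each type as $R$.
\end{thm}

The cut in the Main Theorem is large, and outside $B$ the approximating maps are locally constant. In \cite[Theorem 2.4]{T2}, one cuts only along the pullbacks of the trajectories of postcritical points. We extend this finer statement too. A {\em trap} for $R$ is an open set $W\subseteq F_R$ such that $R(W)\subseteq W$ and every orbit in $F_R$ enters $W$. Let $P$ be the union of the forward orbits of the critical values of $R$ (we do not take the closure).

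\begin{thm}\label{T:prescribed}
Let $\eta_t$, $t\in[0,1]$, be an isotopy of orientation-preserving homeomorphisms of $\CP^1$ with $\eta_0\circ R=Q\circ\eta_1$. Let $Y$ be a cut containing all nonconstant trajectories $t\mapsto\eta_t(p)$, $p\in P$. Assume one of the following.
\begin{enumerate}
\item[(a)] The function $R$ is critically finite, and $Y$ misses the $\eta_0$-images of its superattracting cycles. If the orbifold of $R$ has signature $(2,2,2,2)$, then $Y$ contains an arc.
\item[(b)] The function $R$ is cw-expansive, $J_R$ has zero area, and $\eta_0$ is quasiconformal. On some trap, $\eta_t$ is holomorphic, does not depend on $t$, and takes no values in $Y$.
\end{enumerate}
Then there is a faithful tame partial holomorphic semiconjugacy from $Q$ to $R$ with $Z=\bigcup_{n\ge1}Q^{-n}(Y)$. Outside the $(2,2,2,2)$ case, it is a uniform limit of univalent maps whose images have full area.
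\end{thm}

It is natural to ask whether any assumption on $R$ is needed. The Main Theorem does need one. A quadratic polynomial with a Cremer fixed point has a single Fatou component, which is a basin of the same type as those of $z^2$. Nevertheless, we have

\begin{thm}\label{T:cremer}
There is no faithful tame partial holomorphic semiconjugacy from $z^2$ to a quadratic polynomial with a Cremer fixed point.
\end{thm}

On the other hand, the conclusion stated in \cite{T2} always holds with a nonconstant map, even when the degrees differ.

\begin{thm}\label{T:all}
For any two rational functions $Q$ and $R$ of degree at least two, there is a partial holomorphic semiconjugacy from $Q$ to $R$ whose image is a dense subset of $J_R$.
\end{thm}

This last theorem is soft: its set $Z$ is so large that holomorphy amounts to continuity. We do not determine the exact class of functions $R$ for which the Main Theorem holds.

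The problem originates in the regluing surgery of \cite{T1}. Our proof of the Main Theorem uses a geometric coding tree, as in Przytycki \cite{P}. When pullbacks of small disks shrink uniformly, convergence of such trees is known \cite{DPTUZ}, see also \cite{HP}. Section \ref{s:shrink} adapts the idea of that proof, together with compactness arguments going back to Kato \cite{K}, who introduced continuum-wise expansiveness. Theorem \ref{T:prescribed} combines the lifting of isotopies of Rees and Shishikura \cite{R,S} with Thurston's algorithm \cite{DH}, which is also the tool of \cite{T2}. For another convergence theorem on this algorithm without critical finiteness, see \cite{RL}. Classical facts on iteration are used as in \cite{Mi}.

\section{Semi-algebraic cuts}\label{s:cuts}

Distances are spherical. Images and preimages of cuts under nonconstant rational functions are cuts, and so are boundaries of open semi-algebraic sets. Every cut lies in a connected cut. A cut is a subcomplex in a triangulation of the sphere. Hence its complement has finitely many components, and these have locally connected boundaries. They are simply connected if the cut is connected.

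Given a cut $\Gamma$, set
$$
Z_n=\bigcup_{0\le i<n}Q^{-i}(\Gamma),\qquad A_n=\CP^1-Z_n,\qquad Z=\bigcup_n Z_n.
$$
In each component of $A_n$, measure the distance between two points by the infimum of the diameters of connected subsets containing both. Completing all components gives the Carath\'eodory compactification $X_n$ of $A_n$. As in \cite{T2,T3}, the sphere cut along $Z$ is the inverse limit $X$ of the spaces $X_n$. It is compact and contains $\CP^1-Z$ as a dense subset. Therefore, $\Phi$ extends continuously to $X$ if and only if it is uniformly continuous in the following sense:
\begin{itemize}
\item[(T)] for every $\eps>0$, there are $n$ and $\delta>0$ such that $\diam\Phi(C-Z)\le\eps$ for all connected $C\subseteq A_n$ with $\diam C<\delta$.
\end{itemize}

Call a map on an open set {\em regular} if, for every $\eps>0$, it takes all connected subsets of sufficiently small diameter to sets of diameter at most $\eps$. A uniform limit on $\CP^1-Z$ of regular maps, each defined on some $A_n$, clearly satisfies (T).

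\begin{lem}\label{L:light}
Given $m$ and $\eps>0$, every connected set with sufficiently small image under $R^{\circ m}$ has diameter less than $\eps$. In particular, if $\Psi$ is continuous and $R^{\circ m}\circ\Psi$ is regular, then $\Psi$ is regular.
\end{lem}

\begin{proof}
Otherwise, a Hausdorff limit of the closures of such sets would be a nondegenerate continuum in a fiber of $R^{\circ m}$.
\end{proof}

We will use the following properties of the measure $\mu_R$, see \cite{L,FLM}. It is invariant, has no atoms, and its support is $J_R$. It is {\em balanced}: a uniformly chosen preimage of a $\mu_R$-random point has distribution $\mu_R$. For $b\notin P$, the uniform measures on $R^{-n}(b)$ converge weakly to $\mu_R$.

\section{Conjugacies between basins}

In this section and the next, we work under the assumptions of the Main Theorem, and $d$ is the common degree. If $k=0$, all sets constructed in this section are empty.

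\begin{lem}\label{L:local}
There are an open semi-algebraic set $T\subseteq B$ with $Q(T)\subseteq T$ and a regular univalent map $\psi:T\to B'$ with $R\circ\psi=\psi\circ Q$, such that every orbit in $B$ enters $T$, every orbit in $B'$ enters $T'=\psi(T)$, and $\overline T\cap J_Q$ is finite.
\end{lem}

\begin{proof}
It is enough to treat one pair of basins, say of period $q$. Near the points of a superattracting cycle, there are B\"ottcher coordinates in which the map takes the form $\xi\mapsto\xi^\nu$ at each point, $\nu$ being the local degree. Together with the Koenigs theorem, this shows that attracting cycles of the same type have neighborhoods conjugate by a conformal map $\psi$. In this case, let $D$ be a small round disk centered at a point of the cycle of $Q$.

In the parabolic case, fix a periodic component in each basin. In a M\"obius coordinate at the parabolic point, write $Q^{\circ q}(z)=z+az^{m+1}+\dots$ with $a\ne0$, and set $w=-1/(maz^m)$. For large $L$, let $D$ be the component of $\{\operatorname{Re}w>L\}$ in the chosen Fatou component. It is semi-algebraic. The Fatou coordinate $\alpha$ is univalent on $D$, the ratio $\alpha/w$ tends to $1$ as $w\to\infty$, and, for every $u\in\C$, the set $\alpha(D)$ contains $u+n$ for all large integers $n$. The inverse Fatou coordinate $\beta$ of $R^{\circ q}$ in the chosen component is univalent on a sector $\{|u|>L',\ |\arg u|<2\pi/3\}$ and tends to the parabolic point at infinity. For large $L$, the closure of $\alpha(D)$ in $\C$ lies in this sector. Then $\psi=\beta\circ\alpha$ conjugates the return maps, extends continuously to $\overline D$, and every orbit in the basin of $R$ visits $\psi(D)$. Extend $\psi$ to the disjoint sets $Q^{\circ i}(D)$, $0<i<q$, by $\psi\circ Q^{\circ i}=R^{\circ i}\circ\psi$.

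In both cases, take $T=\bigcup_{0\le i<q}Q^{\circ i}(D)$.
\end{proof}

The sets $T_n=Q^{-n}(T)$ increase to $B$. Set $S_0=T$ and $S_n=T_n-T_{n-1}$, so that $Q^{-1}(S_n)=S_{n+1}$ for $n\ge1$. Define $T'_n$ and $S'_n$ in the same way, using $R$ and $T'$.

\begin{lem}\label{L:finite}
For every $n\ge0$, there are a cut $E$ with
$$
\partial T_0\cup\dots\cup\partial T_n\subseteq E\subseteq\overline{T_n}-T,\qquad Q(T_n-E)\subseteq T_n-E,
$$
and a regular univalent map $\chi$ on $T_n-E$ with $R\circ\chi=\chi\circ Q$, such that $\chi(S_j-E)$ is a subset of full area in $S'_j$ for all $j\le n$. If $n\ge1$, the components of $S_n-E$ are simply connected.
\end{lem}

\begin{proof}
For $n=0$, take $E=\partial T$ and $\chi=\psi$. Suppose that $E$ and $\chi$ have been found for $n$. Let $G$ be a connected cut containing $E$, $Q(\partial T)$, the critical values of $Q$, and the finitely many points that $\chi$ sends to critical values of $R$. Every component $V$ of $S_n-G$ is a component of $\CP^1-G$, hence is simply connected. Thus each of $Q^{-1}(V)$ and $R^{-1}(\chi(V))$ has $d$ components, which are mapped conformally onto $V$ and $\chi(V)$, respectively.

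If $n\ge1$, these components lie in $S_{n+1}$ and $S'_{n+1}$. If $n=0$, each component of $Q^{-1}(V)$ misses $\partial T$, so it lies in $T$ or in $S_1$. The conjugacy $\psi$ takes those in $T$ to components of $R^{-1}(\psi(V))$, and their images exhaust $R^{-1}(\psi(V))\cap T'$. In all cases, therefore, equally many components lie in $S_{n+1}$ and in $S'_{n+1}$.

Pair them arbitrarily, and define $\chi$ on each pair as the corresponding branch of $R^{-1}\circ\chi\circ Q$. Add to $E$ the cut $(Q^{-1}(G)\cap\overline{T_{n+1}})-T_n$. This cut contains $\partial T_{n+1}=Q^{-1}(\partial T_n)$. It also contains $\partial T_n$, and hence the part of the old $E$ outside $T_n$. So the new domain of $\chi$ is exactly $T_{n+1}-E$. Regularity follows from Lemma \ref{L:light}, and the other properties hold by construction.
\end{proof}

\section{The coding tree}\label{s:tree}

Let $W$ be a trap for $R$, and let $\Pc$ be an equicontinuous family of paths $[0,1]\to\CP^1-W$. A path $\alpha$ has {\em level $n$} if $R^{\circ n}\circ\alpha\in\Pc$. A {\em chain of level $n$} is a concatenation of finitely many paths of consecutive levels $n,n+1,\dots$. Expansiveness enters only through the next lemma, whose proof is postponed to Section \ref{s:shrink}.

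\begin{lem}\label{L:key}
A cw-expansive function $R$ has no rotation domains. For any $W$ and $\Pc$ as above, there are numbers $\theta_n\to0$ such that every chain of level $n$ has diameter at most $\theta_n$.
\end{lem}

\begin{proof}[Proof of the Main Theorem assuming Lemma \ref{L:key}]
Let $P^*$ be the union of $P$ with the attracting and parabolic cycles of $R$. This set is countable and forward invariant, and its complement is path connected. Choose $N\ge1$ so that $T'_N$ contains all critical points of $R$ lying in $B'$. Then $P^*\cap B'\subseteq T'_{N-1}$, so $S'_N$ misses $P^*$. Take $E$ and $\chi$ from Lemma \ref{L:finite} with $n=N$.

{\em Labeling the branches of $R^{-n}$.} Fix $b\notin P^*$. Join $b$ to its preimages $b_1,\dots,b_d$ by paths $\gamma_1,\dots,\gamma_d$ avoiding $P^*$. For words $w$ in the letters $1,\dots,d$, define points $b_w$ inductively. Set $b_\emptyset=b$, and let $b_{wi}$ be the end of the lift of $\gamma_i$ under $R^{\circ|w|}$ that starts at $b_w$. By induction, $R(b_{iw})=b_w$, and the points $b_w$ with $|w|=n$ are the $d^n$ different points of $R^{-n}(b)$.

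For each of the finitely many components $D$ of $S_N-E$, choose a Riemann map $\lambda_D$ from the unit disk onto $D$. Choose also a path $\gamma_D$ from $b$ to $\chi(\lambda_D(0))$ avoiding $P^*$. For $y=\lambda_D(\zeta)$, let $\beta_y$ be $\gamma_D$ followed by the path $t\mapsto\chi(\lambda_D(t\zeta))$ in $S'_N$. Let $r_w(y)$ be the end of the lift of $\beta_y$ under $R^{\circ|w|}$ that starts at $b_w$. The maps $r_w$ are continuous on $S_N-E$, and
$$
r_\emptyset=\chi,\qquad R\circ r_{iw}=r_w .
$$
Hence they are holomorphic and regular. The points $r_w(y)$ with $|w|=n$ are the $d^n$ different points of $R^{-n}(\chi(y))$.

Let $\Pc$ consist of all the paths $\gamma_i$ and $\beta_y$. This family is equicontinuous, since $\chi$ is regular and each $\lambda_D$ is uniformly continuous by Carath\'eodory's theorem. As $R$ has no rotation domains, every neighborhood of its attracting and parabolic cycles contains a trap. So some trap $W_0$ misses the finitely many paths $\gamma_i$ and $\gamma_D$. Then $W=(W_0-B')\cup(W_0\cap T')$ is a trap missing all paths of $\Pc$. Lemma \ref{L:key} shows that, for all words $w$, $v$ and all $y\in S_N-E$,
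\begin{equation}\label{e:close}
\text{$b_{wv}$ and $r_{wv}(y)$ are within $\theta_{|w|}$ of $b_w$.}
\end{equation}

{\em Labeling the branches of $Q^{-n}$.} Since $\mu_Q$ has no atoms, all but countably many circular arcs with given endpoints have measure zero. Thus the critical values of $Q$ lie in a connected cut $G$ with $\mu_Q(G)=0$. Number the $d$ preimage components of each component of $\CP^1-G$. This gives a locally constant function $s:\CP^1-Q^{-1}(G)\to\{1,\dots,d\}$, bijective on every fiber of $Q$. Set
$$
\Gamma=E\cup\bigl(Q^{-1}(G)-T_N\bigr).
$$
Let $m(z)\in\{0,1,\dots,\infty\}$ be the first time at which the orbit of $z$ is in $T_N$. For $z\in A_n$ with $n\le m(z)$, let $w_n(z)$ be the word $s(z)s(Q(z))\dots s(Q^{\circ n-1}(z))$.

{\em The semiconjugacy.} For $z\in A_{n+1}$, write $m=m(z)$ and set
$$
\Phi_n(z)=\begin{cases}
\chi(z), & m=0,\\
r_{w_m(z)}(Q^{\circ m}(z)), & 1\le m\le n,\\
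b_{w_n(z)}, & m>n.
\end{cases}
$$
In the second case, $Q^{\circ m}(z)$ does belong to $S_N-E$, by the minimality of $m$. Since $\partial T_N\subseteq\Gamma$, the number $\min(m,n+1)$ and the word used are constant on each component of $A_{n+1}$. Hence $\Phi_n$ is holomorphic and regular. The definitions give $R\circ\Phi_{n+1}=\Phi_n\circ Q$. By \eqref{e:close}, all $\Phi_{n'}$ with $n'>n$ are within $\theta_n$ of $\Phi_n$ on $\CP^1-Z$. Therefore, the maps $\Phi_n$ converge uniformly to a tame partial holomorphic semiconjugacy $\Phi$.

We check (2). The open set $T_N-E$ is forward invariant and misses $\Gamma$, so it misses $Z$. It follows that $B-Z$ is open, and that $\Phi$ coincides with some $\Phi_n$ near each of its points. On $T_N-E$, we have $\Phi=\chi$. For $m\ge1$, the map $\Phi$ sends $S_{N+m}-Z$ into $S'_{N+m}$. It is injective there, because $\Phi(z)$ determines $Q^{\circ m}(z)$ and $w_m(z)$, and these determine $z$. If $y\in S_N$ lies outside the set $Z\cup Q^{\circ m}(Z)$, which has zero area, then every word of length $m$ occurs at a point of $Q^{-m}(y)$. So the image of $\Phi$ contains $R^{-m}(\chi(y))$, and it has full area in $S'_{N+m}$. Finally, no $b_w$ lies in $W$. Hence, for $z\notin B\cup Z$, the orbit of $\Phi(z)$ avoids $W$, and $\Phi(z)\in J_R$.

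We check (3). The set $E\cap J_Q$ is finite and $\mu_Q(G)=0$, so $\mu_Q(Z)=0$. Since $\mu_Q$ is balanced, $w_n$ takes each value with probability $d^{-n}$. Thus $(\Phi_n)_*\mu_Q$ is the uniform measure on $R^{-n}(b)$. In the limit, $\Phi_*\mu_Q=\mu_R$.

Property (1) follows from (2) and (3), because $J_R\cup B'$ is closed and the support of $\mu_R$ is $J_R$.
\end{proof}

\section{Shrinking of chains}\label{s:shrink}

\begin{proof}[Proof of Lemma \ref{L:key}]
Let $\delta$ be as in the definition of cw-expansiveness. Suppose that $R$ has a rotation domain. Take invariant circles of the return map that tend to its boundary. Their diameters exceed some $\eps\in(0,\delta)$. The iterates of $R$ are equicontinuous on each circle, so $\sup_n\diam R^{\circ n}(I)$ depends continuously on an arc $I$ of the circle. Choose an arc for which this supremum is $\eps$, and replace it with a forward image of diameter at least $\eps/2$. A Hausdorff limit of these arcs is a nondegenerate continuum in $J_R$ whose images all have diameter at most $\eps$. This is a contradiction.

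Set $K=\CP^1-W$. Then $R^{-1}(K)\subseteq K$, and an orbit that stays in $K$ lies in $J_R$. Let $\eps_n$ be the supremum of $\diam C$ over all continua $C$ such that
$$
R^{\circ n}(C)\subseteq K,\qquad \diam R^{\circ i}(C)\le\delta\quad(0\le i\le n).
$$
The sequence $\eps_n$ is non-increasing. It tends to $0$, since otherwise a Hausdorff limit would again contradict cw-expansiveness.

We claim that there is $\rho>0$ such that, for all $n$ and all continua $C$,
\begin{equation}\label{e:shrink}
R^{\circ n}(C)\subseteq K,\quad \diam R^{\circ n}(C)\le\rho\quad\Longrightarrow\quad\diam C\le\eps_n .
\end{equation}
It is enough to prove this with $\delta$ in place of $\eps_n$, since that bound can then be applied to each $R^{\circ i}(C)$. By Lemma \ref{L:light}, there is $l$ such that $\diam R(C)\le\eps_l$ implies $\diam C\le\delta$. By the same lemma, there is $\rho$ for which the bound $\delta$ holds whenever $n\le l$. For $n>l$, use induction. The sets $R^{\circ i}(C)$, $1\le i\le n$, have diameter at most $\delta$. Hence $\diam R(C)\le\eps_{n-1}\le\eps_l$, and $\diam C\le\delta$. This proves \eqref{e:shrink}.

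The numbers $\eps_n$ need not be summable, so we subdivide chains instead of adding diameters. Choose $m\ge1$ with $\eps_m\le\rho/2$. By equicontinuity and Lemma \ref{L:light}, there is $M$ such that every chain of level $0$ made of at most $m$ paths can be divided into $M$ subpaths of diameter at most $\rho$.

We show that {\em every} chain of level $0$ can be divided into $2M$ such subpaths, by induction on the number of its paths. The first $m$ paths require $M$ subpaths. The remainder is mapped by $R^{\circ m}$ to a shorter chain of level $0$, and all chains lie in $K$. By the inductive assumption and \eqref{e:shrink}, the remainder splits into $2M$ subpaths of diameter at most $\rho/2$. Merging these in consecutive pairs leaves $M$ subpaths of diameter at most $\rho$, as required.

A chain of level $n$ is mapped by $R^{\circ n}$ to a chain of level $0$. By \eqref{e:shrink}, its diameter is at most $\theta_n=2M\eps_n$.
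\end{proof}

This completes the proof of the Main Theorem. We now justify the examples from the introduction.

\begin{prop}\label{P:examples}
If $J_R$ contains no recurrent critical points, or if $R$ is topologically Collet--Eckmann, then $R$ is cw-expansive.
\end{prop}

\begin{proof}
In the second case, there is $r>0$ such that the $n$-th pullbacks of disks of radius $r$ centered in $J_R$ are exponentially small in $n$, uniformly \cite{PRS}. Any $\delta<r$ will do.

In the first case, Ma\~n\'e's theorem \cite[Theorem II]{Ma} says that every point of $J_R$, except the parabolic periodic points, has a neighborhood whose $n$-th pullbacks have diameters tending uniformly to $0$. By the flower theorem, the parabolic cycles have an open neighborhood $U$ containing no forward orbits in $J_R$ other than these cycles. Cover $J_R-U$ by finitely many of Ma\~n\'e's neighborhoods. Choose $\delta$ so that every set of diameter at most $\delta$ meeting $J_R-U$ lies in one of them. A nondegenerate continuum $C\subseteq J_R$ is uncountable, so it has a point whose orbit visits $J_R-U$ infinitely often. If all images of $C$ had diameter at most $\delta$, we would get $\diam C=0$.
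\end{proof}

\section{Thurston's algorithm}

In this section, we prove Theorem \ref{T:prescribed}. For a homotopy $h_t$, the {\em track} of a point $z$ is the path $t\mapsto h_t(z)$, $t\in[0,1]$.

\begin{lem}\label{L:prepare}
Under the assumptions of Theorem \ref{T:prescribed}, there are a homotopy $h_t:\CP^1\to\CP^1$, $t\in[0,1]$, and a trap $W$ for $R$ such that
\begin{enumerate}
\item[(i)] $h_0$ and $h_1$ are quasiconformal homeomorphisms, and $R\circ h_1=h_0\circ Q$;
\item[(ii)] the track of every point outside $Y$ is constant or avoids $P$;
\item[(iii)] every track meeting $W$ is constant, $h_0$ is holomorphic on $V=h_0^{-1}(W)$, and $V\cap Y=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $h_t=\eta_t^{-1}$. If $z\notin Y$ and $h_t(z)=p\in P$, then $z=\eta_t(p)$, so the trajectory of $p$ and the track of $z$ are constant. This gives (ii). In case (b), properties (i) and (iii) hold as well.

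Consider case (a). An isotopy of $h_0$ relative to $h_0^{-1}(P)$ lifts, through the relation $R\circ h_1=h_0\circ Q$, to an isotopy of $h_1$ relative to $h_1^{-1}(P)$. Attaching these isotopies to the two ends of $h_t$ preserves (ii). Thus we are free to change $h_0$ within its isotopy class.

Let $C$ be the union of the superattracting cycles of $R$. The points $q\in h_0^{-1}(C)$ have constant tracks, so they form cycles of $Q$ with the same local degrees $\nu(q)$. Use B\"ottcher coordinates at $q$ and at $h_0(q)$. Make $h_0$ a diffeomorphism that is the identity in these coordinates near each $q$. Then (i) holds, and $h_1$ is a rotation near $q$. In a punctured neighborhood of $q$, write $h_t=h_0\exp u_t$ with $u_t$ jointly continuous and $u_0=0$. Near $q$, the function $u_1$ is a constant $i\tau(q)$, where $\tau(q)$ is real.

Now isotope $h_0$ further by turning a small disk around each $q$ through an angle $a(q)$. This replaces $\tau(q)$ with
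$$
\tau(q)-a(q)+a(Q(q))/\nu(q).
$$
The product of $\nu$ over each cycle exceeds $1$, so we can choose the angles to make all these numbers zero. Then $u_1=0$ near $q$. Multiply $u_t$ by a continuous function with values in $[0,1]$ that vanishes near $q$ and equals $1$ outside a small disk on which $u_1=0$. This changes neither $h_0$ nor $h_1$. The modified tracks of points other than $q$ stay in a small punctured disk around $h_0(q)$, so (ii) persists. All tracks near $h_0^{-1}(C)$ are now constant, and the remaining tracks stay away from $C$. Hence (iii) holds for a sufficiently small trap around $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prescribed}]
Let $d$ be the common degree of $Q$ and $R$. By Proposition \ref{P:examples}, $R$ is cw-expansive in both cases. Set $\Gamma=Q^{-1}(Y)$, so that $A_n$ consists of the points $z$ with $Q^{\circ i}(z)\notin Y$ for $1\le i\le n$.

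{\em Lifting the homotopy.} We define $h_{n+1}$ on $A_n$ by induction, so that $R\circ h_{n+1}=h_n\circ Q$. For $n=0$, this is (i). For $n\ge1$ and $z\in A_n$, we already have $R^{\circ n}(h_n(z))=h_0(Q^{\circ n}(z))$. By (ii), the track of $Q^{\circ n}(z)$ has a unique lift under $R^{\circ n}$ starting at $h_n(z)$. Let $h_{n+1}(z)$ be its end. The required relation follows from the uniqueness of lifts.

For fixed $n$, the lifted paths are equicontinuous by Lemma \ref{L:light}. By uniqueness, they depend continuously on $z$. So $h_{n+1}$ is continuous, and it is regular by the same lemma.

The map $h_{n+1}$ is injective. Indeed, suppose that $h_{n+1}(z)=h_{n+1}(z')$. The relation $R^{\circ n}\circ h_{n+1}=h_1\circ Q^{\circ n}$ gives $Q^{\circ n}(z)=Q^{\circ n}(z')$. Two lifts of the track of this point with a common end coincide. So $h_n(z)=h_n(z')$, and $z=z'$ by induction. For all $y$ outside some cut, $Q^{-n}(y)$ consists of $d^n$ points of $A_n$, and then $h_{n+1}$ maps it onto $R^{-n}(h_1(y))$. Hence the image of $h_{n+1}$ has full area.

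By (i) and (iii), $Q(V)\subseteq V$ and $V\cap Z=\emptyset$. Apply Lemma \ref{L:key} to the family of tracks of points outside $V$. The path from $h_n(z)$ to $h_{n+1}(z)$ has level $n$ until the orbit of $z$ enters $V$, and it is constant from then on. Therefore, the maps $h_n$ converge uniformly on $\CP^1-Z$. The limit $\Phi$ is a semiconjugacy with dense image, and it satisfies (T).

If the orbit of $z$ avoids $V$, then the orbit of $\Phi(z)$ avoids $W$. On the open set $Q^{-n}(V)-Z=Q^{-n}(V)\cap A_n$, the map $\Phi$ equals $h_{n+1}$ and takes values in $F_R$. So $\Phi^{-1}(F_R)$ is the increasing union of these open sets, and $\Phi$ is injective on it. It remains to prove that $\Phi$ is holomorphic.

{\em Correcting the lifts.} Let $\kappa$ be the Beltrami coefficient of $h_0^{-1}$. Let $g_n$ be the quasiconformal homeomorphism of the sphere with coefficient $(R^{\circ n})^*\kappa$ that fixes three given points. The maps $g_n$ have a common bound on the dilatation. The function $h_0^{-1}\circ R^{\circ n}\circ g_n^{-1}$ is rational, and its composition with $g_n\circ h_n$ is $Q^{\circ n}$. Hence $g_n\circ h_n$ is holomorphic on $A_{n-1}$. It is univalent, with image of full area. So it is enough to show that $g_n\to id$ uniformly.

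Suppose that $J_R$ has zero area. Since $\kappa=0$ on $W$, the coefficients $(R^{\circ n})^*\kappa$ tend to $0$ almost everywhere. Hence $g_n\to id$ by \cite{AB}. This settles case (b). It also settles case (a) when $J_R\ne\CP^1$. Indeed, almost every orbit in $J_R$ then tends to the finite set $P$ \cite[Theorem 3.9]{Mc}. Only countably many orbits can do so, because the cycles in $P\cap J_R$ are repelling.

Suppose that $R$ is critically finite, $J_R=\CP^1$, and the signature is not $(2,2,2,2)$. Choose the three fixed points of $g_n$ in $P$. The classes $[g_n]$ form an orbit of Thurston's pullback map on the Teichm\"uller space of $(\CP^1,P)$, and $[id]$ is a fixed point. Either this space is a point, or the orbifold is hyperbolic and the second iterate of the pullback map strictly decreases distances \cite[Section 3]{DH}. In both cases, $[g_n]\to[id]$. Thus $g_n$ is isotopic relative to $P$ to a quasiconformal map whose dilatation tends to $1$. Lift this isotopy under $R^{\circ m}$. We see that $g_{n+m}$ agrees on $R^{-m}(P)$ with a normalized map of the same small dilatation. So $g_n\to id$ on the dense set $\bigcup_mR^{-m}(P)$. By equicontinuity, the convergence is uniform.

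{\em Signature $(2,2,2,2)$.} Here we use a different correction. There is a holomorphic quotient map $\wp:\C\to\CP^1$ by a group $\{u\mapsto\pm u+\lambda:\lambda\in\Lambda\}$, where $\Lambda$ is a lattice, whose set of critical values is $P$. It satisfies $R\circ\wp=\wp\circ L$ for an affine map $L(u)=au+c$ with $|a|>1$, $a\Lambda\subseteq\Lambda$ and $2c\in\Lambda$ \cite[Section 9]{DH}. Let $\wp_1$ be a quotient map of the same kind, with lattice $\Lambda_1$ and critical values $h_0^{-1}(P)$, such that $h_0(\wp_1(0))=\wp(0)$.

Every isotopy class of homeomorphisms between spheres with four marked points contains a map covered by a real affine map. Since $R$ has no superattracting cycles, the proof of Lemma \ref{L:prepare} allows us to assume from the outset that
$$
h_0\circ\wp_1=\wp\circ\ell,\qquad \ell(v)=\alpha v+\beta\bar v,\qquad \ell(\Lambda_1)=\Lambda .
$$
Take a smooth arc in the torus $\C/\Lambda_1$ lying over $Y$. Let $\sigma$ be a measure with smooth compactly supported density on this arc, whose mass is the area of the torus. The equation $\partial e_0/\partial\bar v=\beta(\sigma-1)$ is solvable on the torus, since the right-hand side has zero mean. Locally, $e_0$ is a Cauchy integral of a smooth density plus a smooth function, so it is bounded. Let $e$ be its odd part. Then $e$ is bounded, odd and $\Lambda_1$-periodic, and $\ell+e$ is holomorphic outside $\wp_1^{-1}(Y)$.

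For $n\ge1$ and $z\in A_n$, choose $u$ with $\wp(u)=h_n(z)$, and set $v=\ell^{-1}(L^{\circ n}(u))$. Then $\wp_1(v)=Q^{\circ n}(z)\notin Y$. Define
$$
\Phi_n(z)=\wp\bigl(u+a^{-n}e(v)\bigr).
$$
As $e$ is odd and periodic, this does not depend on the choice of $u$, and $\Phi_n$ is continuous. Outside a finite set, $v$ is locally a holomorphic function of $z$, and so is
$$
L^{\circ n}\bigl(u+a^{-n}e(v)\bigr)=(\ell+e)(v).
$$
Hence $\Phi_n$ is holomorphic on $A_n$. Its distance from $h_n$ is $O(|a|^{-n})$, so $\Phi_n\to\Phi$ uniformly.
\end{proof}

\section{Obstructions}

The condition of Theorem \ref{T:iff} is sufficient by the Main Theorem and Proposition \ref{P:examples}. Its necessity follows from the next lemma, in which $Q$ and $R$ are arbitrary. Note that different cycles $C'$ give different cycles $C$.

\begin{lem}\label{L:nec}
Let $\Phi$ be a faithful tame partial holomorphic semiconjugacy, and let $C'$ be a superattracting cycle of $R$. Then $\Phi$ is defined on a punctured neighborhood of some cycle $C$ of $Q$, and extends to a conformal conjugacy between neighborhoods of $C$ and $C'$.
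\end{lem}

\begin{proof}
The open set $\Omega=\Phi^{-1}(F_R)$ is forward invariant, and $\Phi$ is univalent on it. If $\Omega$ met $J_Q$, it would omit at most two points. Then $\Phi$ would be a M\"obius map, and $\Phi(\Omega)$ would meet $J_R$. Thus $\Omega\subseteq F_Q$.

Take a disk $D\subseteq\Omega$ that is mapped into the basin of $C'$. There is no nonempty open subset of this basin on which all iterates of $R$ are injective. Hence the same holds for $Q$ and $D$. By the classification of Fatou components, $D$ lies in the basin of a superattracting cycle $C$.

In B\"ottcher coordinates, the forward images of $D$ contain arbitrarily small circles around every point of $C$. These circles miss $\Gamma$, so no arc of $\Gamma$ meets $C$. Therefore, a forward invariant punctured neighborhood of $C$ misses $\Gamma$, and hence $Z$. By (T), the map $\Phi$ extends continuously, and so holomorphically, to $C$. The extension takes $C$ onto $C'$, since orbits in $\Phi(D)$ tend to $C'$. A punctured neighborhood of $C$ thus lies in $\Omega$, and the extension is injective near $C$.
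\end{proof}

For Theorem \ref{T:cremer}, we need a theorem of P\'erez-Marco \cite{PM}: if a holomorphic germ has an irrationally indifferent fixed point, then no orbit other than the fixed point itself converges to it. Apply this to the local inverse of $R$ at a Cremer fixed point $p$. It shows that a backward orbit converging to $p$ is constant.

\begin{proof}[Proof of Theorem \ref{T:cremer}]
Let $Q(z)=z^2$, let $p$ be the Cremer point of $R$, and suppose that $\Phi$ exists. By Lemma \ref{L:nec}, after replacing $z$ with $1/z$ if necessary, $\Phi$ conjugates neighborhoods of infinity. Then $\Phi$ maps $\Delta-Z$ injectively to $F_R$, where $\Delta=\{1<|z|<\infty\}$.

Let $N_n$ be the set of points of the unit circle $S^1$ in the closure of $Z_n\cap\Delta$. It is finite, by semi-algebraicity. The countable set $N=\bigcup N_n$ is backward invariant. By (T), at every $\zeta\in S^1-N$, the restriction of $\Phi$ to $\Delta-Z$ has a limit $u(\zeta)$. We have $R\circ u=u\circ Q$. Moreover, for every $\eps>0$, there is $n$ such that
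\begin{equation}\label{e:arc}
\diam u(I-N)\le\eps\ \text{ for all short enough open arcs } I\subseteq S^1-N_n .
\end{equation}
In particular, $u$ is continuous and has one-sided limits at all points of $S^1$.

The closure of the image of $u$ contains $J_R$. To see this, take $z_0\in\Delta$ whose grand orbit misses $Z$. By injectivity, $\Phi$ maps the $2^m$ points of $Q^{-m}(z_0)$ bijectively onto $R^{-m}(\Phi(z_0))$. The former sets equidistribute on $S^1$, and the latter equidistribute with respect to $\mu_R$. Given $\eps$, take $n$ from (T). All points of $\Delta-Z$ close enough to a given compact subset of $S^1-N_n$ are mapped within $\eps$ of the image of $u$. Since $N_n$ is finite, the closed $\eps$-neighborhood of this image has full $\mu_R$-measure, which proves the claim.

Let $M$ be the set of points of $S^1$ at which $p$ is a cluster value of $u$. It is nonempty, closed and forward invariant. Let $M_0\subseteq M$ be a minimal set with these three properties. Then $Q(M_0)=M_0\ne S^1$. Choose a short closed arc $I_0$ that meets $M_0$ only at one endpoint $\zeta_0$. If $M_0$ is a cycle, then $u$ has limit $p$ at $\zeta_0$ from some side, and we take $I_0$ on that side. Choose a backward orbit $\zeta_0,\zeta_1,\dots$ in $M_0$, and let $I_m$ be the pullback of $I_0$ with endpoint $\zeta_m$. By forward invariance, $I_m\cap M_0=\{\zeta_m\}$.

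We claim that the sets $u(I_m-N)$ shrink to $p$. If $M_0$ is a cycle, this holds because $u$ has limit $p$ from the same side at every point of the cycle. Otherwise, the points $\zeta_m$ are pairwise distinct. Fix $n$. For large $m$, the arc $I_m$ then misses $N_n\cap M_0$. It also misses $N_n-M_0$, since its length tends to $0$. So \eqref{e:arc} applies to a slightly larger open arc, which contains $\zeta_m\in M$. The claim follows.

For all but countably many $\zeta\in I_0$, the preimages of $\zeta$ in the arcs $I_m$ avoid $N$. Their images under $u$ form a backward orbit of $u(\zeta)$ converging to $p$. Hence $u(\zeta)=p$. A forward image of $I_0$ covers $S^1$, so $u=p$ outside a countable set. By continuity, $u$ is constant, a contradiction.
\end{proof}

\section{Arbitrary rational functions}

In the following construction, the image of a $Q$-orbit stays near a fixed point of $R$, except for rare excursions. These take place while the $Q$-orbit passes through a prescribed family of small disks.

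\begin{proof}[Proof of Theorem \ref{T:all}]
The function $R$ has a fixed point $p$ that is repelling or has multiplier $1$ \cite[Section 12]{Mi}. Let $g$ be the local inverse of $R$ fixing $p$. In a punctured linearizing neighborhood or in a repelling petal, choose round disks $D'$ and $D$ with $\overline{D'}\subset D$ and $D'\cap J_R\ne\emptyset$. The maps $g^{\circ n}$ omit $p$ on $D$ and converge to $p$ uniformly. Choose $N\ge1$ with $R^{\circ N}(D')\supseteq J_R$. Enumerate the iterated preimages of $p$ as $p_1,p_2,\dots$. Fix a repelling cycle $C$ of $Q$, and set $E=Q^{-N}(C)$.

{\em The $j$-th excursion.} Take a backward orbit $p=y_0,y_1,\dots,y_L=p_j$ and points $y'_i\in D'$ with $R^{\circ N}(y'_i)=y_i$. Let $U$ be a round disk about $p$ containing no critical values of $R^{\circ L+N}$ other than possibly $p$. Take it so small that its pullbacks of order at most $L+N$ have diameter less than $1/j$, and those containing some $y'_i$ lie in $D'$. Choose $m_j\ge1$ so that $g^{\circ n}(D)\subset U$ for all $n\ge m_j$.

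Let $o_j=x_0$ be a point near $C$ with infinite forward orbit, and let $x_1,\dots,x_L$ be its successive preimages along $C$. Set
$$
F_j=\bigcup_{0\le k\le N}Q^{-k}\{x_0,\dots,x_L\}.
$$
For $x\in F_j$, let $k$ be minimal such that $Q^{\circ k}(x)$ is some $x_i$. Set $l(x)=i+k$ and $y(x)=R^{\circ N-k}(y'_i)$. Call $x$ a {\em leaf} if $k=N$. All preimages of a point that is not a leaf belong to $F_j$. For $x\ne o_j$, we have $Q(x)\in F_j$ and $R(y(x))=y(Q(x))$.

Let $U(x)$ be the component of $R^{-l(x)}(U)$ containing $y(x)$. For $n\ge m_j$, the set $g^{\circ n}(D)$ lies in $U-\{p\}$. So we can successively choose holomorphic lifts $r_{x,n}:D\to U(x)$ with
$$
r_{o_j,n}=g^{\circ n},\qquad R\circ r_{x,n}=r_{Q(x),n}\quad(x\ne o_j).
$$
As $n\to\infty$, the maps $r_{x,n}$ converge uniformly to the constant $r_{x,\infty}=y(x)$, the only point of $R^{-l(x)}(p)$ in $U(x)$. If $x$ is a leaf, they take values in $D'$.

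{\em The disks.} Let $O_j$ be a small round disk about $o_j$. For $x\in F_j$, let $O(x)$ be the component of $Q^{-l(x)}(O_j)$ containing $x$. Let $O$ be the union of these sets over all $j$ and $x$. We can arrange that
\begin{itemize}
\item the closures of all the sets $O(x)$ are disjoint from each other and from $E$, and those with $x\in F_j$ lie within $1/j$ of $E$;
\item the sets $Q^{\circ i}(\overline{O_j})$, $1\le i\le m_j$, miss $E$ and $O$.
\end{itemize}
Indeed, the closed sets chosen before step $j$ form a compact set missing $E$. If $o_j$ is close enough to $C$, then $F_j$ and the first $m_j$ images of $o_j$ lie in any prescribed neighborhood of $E$. These points are distinct and not in $E$, because the orbit of $o_j$ is infinite. It remains to take $O_j$ small enough. Note that an orbit can enter $O$ from outside only through a set $O(x)$ with $x$ a leaf.

{\em The semiconjugacy.} To each $z$ we assign a holomorphic map $\rho_z$ on $D$. If $z\notin O$, let $n$ be its first entry time to $O$, and set $\rho_z=g^{\circ n}$ and $z^+=Q^{\circ n}(z)$. If $z\in O(x)$ with $x\in F_j$, let $n>m_j$ be the first return time of $Q^{\circ l(x)}(z)$ to $O$, and set $\rho_z=r_{x,n}$ and $z^+=Q^{\circ l(x)+n}(z)$. If $n=\infty$, then $\rho_z$ is the constant $p$ or $y(x)$, respectively, and $z^+$ is undefined.

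The point $z^+$ lies in the set $O(x')$ of a leaf $x'$, so $\rho_{z^+}(D)\subseteq D'$. Holomorphic maps $D\to D'$ contract the hyperbolic metric of $D$ by a uniform factor. Hence the compositions
$$
\rho_z\circ\rho_{z^+}\circ\rho_{z^{++}}\circ\cdots
$$
either end with a constant map or converge on $D'$ to a constant. Denote this constant by $\Phi(z)$. Evaluating at a point of $D'\cap J_R$ shows that $\Phi(z)\in J_R$. For every $z$, either $R\circ\rho_z=\rho_{Q(z)}$ and the later factors for $z$ and $Q(z)$ agree, or $R\circ\rho_z=id$ and $Q(z)=z^+$. Thus $R\circ\Phi=\Phi\circ Q$.

Choose a countable base of the topology of $\CP^1$ consisting of round disks. Let $Z$ be the union of their boundaries, the sets $\partial O(x)$, the set $E$, and all their iterated preimages. Let $z\notin Z$. For any prescribed time, the orbits of points close enough to $z$ visit the same sets $O(x)$ at the same moments as the orbit of $z$. If the composition for $z$ is infinite, continuity of $\Phi$ at $z$ follows from the uniform contraction. If it is finite, then, for nearby points, the last factor is replaced with one that has a large $n$ and is close to the same constant. So $\Phi$ is continuous on $\CP^1-Z$.

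Given $\eps>0$, cover $\CP^1-Z$ by disks $D_1,D_2,\dots$ of the base with $\diam\Phi(D_i-Z)<\eps$. The disjoint open sets $D_i-\bigcup_{k<i}\overline{D_k}$ still cover $\CP^1-Z$. Hence $\Phi$ is within $\eps$ of a locally constant map on a neighborhood of $\CP^1-Z$, and so it is holomorphic.

Finally, at step $j$, the nonempty set $O(x_L)-Z$ is mapped within $1/j$ of $p_j$. The points $p_j$ are dense in the perfect set $J_R$, so the image of $\Phi$ is dense in $J_R$.
\end{proof}

\end{document}
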